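\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{Vit}{Vitushkin's criterion}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cau}{\mathcal C}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Zero-free approximation on compact plane sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the closure of the exponentials in the algebra $A(K)$ of an arbitrary compact plane set $K$. It follows that, if $K$ has connected complement, every function in $A(K)$ without zeros in the interior of $K$ is a uniform limit of polynomials without zeros on $K$. This proves a conjecture of J.~Andersson and gives the sharp form of Voronin's universality theorem. We also show that the topological stable rank of $A(K)$ is at most $2$.
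\end{abstract}

\maketitle

\section{Introduction}

This paper deals with uniform approximation by functions without zeros. Given a compact set $K\subset\C$ with interior $K^\circ$, let $A(K)$ be the algebra of continuous functions on $K$ which are holomorphic in $K^\circ$, with the norm $\|f\|=\max_K|f|$. We ask which of its elements are limits of invertible ones.

Two classical theorems motivate the question. The first is Mergelyan's: if $\C\setminus K$ is connected, then every $f\in A(K)$ is a uniform limit of polynomials (see \cite{Gam}). If $f$ does not vanish on $K$, these polynomials eventually do not vanish on $K$ either. If $f$ has an isolated zero in $K^\circ$, Hurwitz's theorem forces them to vanish. This leaves undecided the functions whose zeros lie on $\partial K$.

The second is the universality theorem of Voronin \cite{Vor}, in the form later given to it by Reich, Gonek and Bagchi (see \cite{Steu}). Suppose that $K$ has connected complement and lies in the strip $1/2<\Re z<1$, and that $f\in A(K)$ has no zeros on $K$. Then the Riemann zeta function satisfies, for every $\eps>0$,
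\begin{equation}\label{univ}
 \liminf_{T\to\infty}\frac1T\operatorname{meas}\Bigl\{t\in[0,T]:\ \max_{z\in K}|\zeta(z+it)-f(z)|<\eps\Bigr\}>0 .
\end{equation}
Andersson \cite{And2} showed that zeros on $\partial K$ can be allowed here if and only if the following statement is true.

\begin{conjecture*}[J. Andersson]
Let $K$ be compact with connected complement, and let $f\in A(K)$ have no zeros in $K^\circ$. Then $f$ is a uniform limit on $K$ of polynomials with no zeros on $K$.
\end{conjecture*}

He proved it when $K^\circ$ is empty \cite{And1}, and when the components of $K^\circ$ are Jordan domains separated from one another \cite{And2}. Chains of Jordan domains were treated by Gauthier and Knese \cite{GK}, further unions of sets by Andersson and Gauthier \cite{AG}, and locally connected sets by Khrushchev \cite{Khr}. Danielyan \cite{Dan} left $K$ arbitrary and restricted $f$ instead. We know of no earlier proof of the general case.

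The difficulty can be seen when $K$ is a closed disk together with a strip spiralling onto it. The argument of $f$ may increase by any multiple of $2\pi$ each time the strip passes near a zero of $f$. The holomorphic logarithm of $f$ in $K^\circ$ is then unbounded, even on the set where $|f|$ is large.

Our main result proves the conjecture, and its first part needs no assumption on $K$. We write $Z$ for the zero set of $f$ in $K$.

\begin{theorem}\label{Main}
Let $K\subset\C$ be compact and let $f\in A(K)$. The following two conditions are equivalent:
\begin{itemize}
\item[(a)] $f$ is a uniform limit of functions $e^u$, with $u\in A(K)$,
\item[(b)] $f$ has a continuous logarithm on every compact subset of $K\setminus Z$.
\end{itemize}
If $\C\setminus K$ is connected, they are also equivalent to each of the following:
\begin{itemize}
\item[(c)] on each component of $K^\circ$, either $f$ has no zeros or $f\equiv0$,
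\item[(d)] $f$ is a uniform limit on $K$ of polynomials with no zeros on $K$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{Zeta}
Let $K$ be a compact subset of the strip $1/2<\Re z<1$ with connected complement, and let $f\in A(K)$. Then \eqref{univ} holds for every $\eps>0$ if and only if $f$ satisfies condition {\rm(c)}.
\end{corollary}

There is a parallel question for several functions. A tuple in a commutative unital Banach algebra $A$ is \emph{unimodular} if it generates $A$ as an ideal. The \emph{topological stable rank} of $A$ is the least $n$ such that the unimodular $n$-tuples are dense in $A^n$. It equals $2$ for $H^\infty$ of the disk \cite{Sua} and of finitely connected circular domains \cite{MRSW}, and it is at most $2$ for the closure $R(K)$ of the rational functions. For $A(K)$, and for the analogous algebra of an open set, its value is listed as unknown in \cite[Appendix E.1]{MR}. To cover both cases, let $G\subset K$ be open in $\C$ and let $A(K,G)$ consist of the continuous functions on $K$ which are holomorphic in $G$.

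\begin{theorem}\label{Rank}
The unimodular pairs are dense in $A(K,G)^2$. If $G\neq\emptyset$, the topological stable rank of $A(K,G)$ is exactly $2$.
\end{theorem}

One step of our argument has a parallel in the work of Hartmann, Massaneda and Nicolau \cite{HMN} on ideals of the Nevanlinna class. There, uniform bounds are replaced by bounds in terms of a positive harmonic function, which Harnack's inequality allows one to treat as a constant on each of a family of small sets. We do the same with the errors made in truncating $\log f$. They have no useful uniform bound, but on each piece of $K$ they are controlled by a single value of a positive harmonic function. The proof of Theorem \ref{Rank} resembles another device of \cite{HMN}, that of shifting one function slightly so that its zero set becomes harmless. We use no result of that paper. Truncating a logarithm by a M\"obius map, and correcting a cut-off by a Cauchy transform, are classical techniques.

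The proof of Theorem \ref{Main} rests on a substitute for the functional calculus of $\log f$. Normalize $\|f\|=1/e$, and put
\[
 H=\log\frac1{|f|}\in[1,\infty],\qquad E_s=\{z\in K:H(z)\le s\},\qquad U_s=\{z\in K^\circ:H(z)<s\}.
\]
A \emph{branch} on a set $E\subset K\setminus Z$ is a continuous function $L$ on $E$ with $e^{-L}=f$. Thus $\Re L=H\ge1$. Let $\Pi=\{\Re w>0\}$. A holomorphic function $\varphi$ on $\Pi$ is called \emph{admissible} if it is bounded on $\{\Re w\ge1\}$ and tends to a limit $\varphi(\infty)$ as $\Re w\to\infty$, uniformly in $\Im w$.

\begin{theorem}\label{Glue}
Let $f\in A(K)$ satisfy $\|f\|=1/e$ and condition {\rm(b)} of Theorem \ref{Main}. There is a branch $\ell$ on $K^\circ\setminus Z$ with the following property. For every admissible $\varphi$, every $s>1$ and all $\eta,\delta>0$, there exist a branch $L$ on $E_s$ and a function $\Psi\in A(K)$ such that
\begin{itemize}
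\item[(a)] the set $\{z\in U_s:L(z)\ne\ell(z)\}$ has area at most $\delta$,
\item[(b)] $|\Psi-\varphi(L)|\le\eta$ on $E_s$,
\item[(c)] $\Re\Psi(z)\ge\inf\{\Re\varphi(w):\Re w\ge r\}-\eta$ whenever $H(z)\ge r\ge1$.
\end{itemize}
\end{theorem}

Section \ref{S2} contains the proof of Theorem \ref{Glue}. In Section \ref{S3} we deduce Theorem \ref{Main} and Corollary \ref{Zeta}, together with a version for sets with finitely many holes. Section \ref{S4}, which is independent of the previous two, proves Theorem \ref{Rank}. We close with two questions that we have not been able to answer.

As for notation, $|X|$ is the area of a set $X$, $dA$ is area measure, and $D(z,r)$ is the open Euclidean disk of center $z$ and radius $r$.

\section{Branches of the logarithm}\label{S2}

Two standard estimates will be used throughout. The Cauchy transform of a bounded measurable function $b$ of compact support is
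\[
 \Cau b(z)=\frac1\pi\int_\C\frac{b(w)}{z-w}\,dA(w).
\]
It is continuous on $\C$, and $\db\,\Cau b=b$ in the sense of distributions. Hence, if $h$ is continuous and $\db h=b$ on an open set, then $h-\Cau b$ is holomorphic on that set.

\begin{lemma}\label{Elem}
\begin{itemize}
\item[(a)] If $b$ vanishes outside a set $X$, then $|\Cau b|\le2\|b\|_\infty|X|^{1/2}$ on $\C$.
\item[(b)] For each compact set $R\subset\Pi$ there is $c\ge1$ such that, for every holomorphic $\varphi:\Pi\to\Pi$, every real $t$ and every $w\in R+it$,
\[
 \Re\varphi(w)\ge c^{-1}\Re\varphi(1+it),\qquad |\varphi(w)-i\Im\varphi(1+it)|\le c\,\Re\varphi(1+it).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Among the sets $X$ of a given area, the integral of $|z-w|^{-1}$ is largest for a disk centered at $z$, where it equals $2(\pi|X|)^{1/2}$.

(b) This is Harnack's inequality. The function
\[
 w\longmapsto\frac{\varphi(w+it)-i\Im\varphi(1+it)}{\Re\varphi(1+it)}
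\]
maps $\Pi$ into $\Pi$ and fixes $1$. By Schwarz's lemma it maps each closed hyperbolic disk centered at $1$ into itself. One such disk contains $R$, and it is a compact subset of $\Pi$.
\end{proof}

For the rest of this section $f$ is as in Theorem \ref{Glue}. It has no isolated zeros in $K^\circ$, since it would have no continuous logarithm on a small circle around one. So $Z\cap K^\circ$ is a union of components of $K^\circ$.

\begin{lemma}\label{Ell}
There is a branch $\ell$ on $K^\circ\setminus Z$ such that, for every $s>1$ and $\delta>0$, some branch $L$ on $E_s$ satisfies $|\{z\in U_s:L(z)\neq\ell(z)\}|\le\delta$.
\end{lemma}

\begin{proof}
Call two points of $K\setminus Z$ equivalent if they belong to a common continuum contained in $K\setminus Z$. In each class fix a point $z_0$ and a number $w_0$ with $e^{-w_0}=f(z_0)$. Given $z$ in that class, take a continuum $C\subset K\setminus Z$ containing $z_0$ and $z$. By hypothesis there is a branch on $C$, and exactly one branch takes the value $w_0$ at $z_0$. Let $\ell(z)$ be its value at $z$. This does not depend on $C$, because the union of two such continua is another one.

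The function $\ell$ is continuous on every continuum in $K\setminus Z$, as we see by adjoining a continuum which joins it to the base point of its class. In particular it is continuous on the closed disks contained in $K^\circ\setminus Z$, so it is a branch on this open set.

Now choose finitely many components of $U_s$ which cover $U_s$ up to a set of area at most $\delta$. They are contained in finitely many distinct components $C_1,\dots,C_m$ of the compact set $E_s$. There are disjoint sets $Q_1,\dots,Q_m$, open and closed in $E_s$, with $C_j\subset Q_j$. Take any branch on $E_s$. On $C_j$ it differs from $\ell$ by a constant in $2\pi i\Z$. Subtracting this constant on $Q_j$, for each $j$, we obtain $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Glue}]
Let $\ell$ be given by Lemma \ref{Ell}, and let $S$ be the supremum of $|\varphi|$ on $\{\Re w\ge1\}$. For $k\ge0$ choose $\chi_k\in C_c^\infty(\C)$, with $0\le\chi_k\le1$, such that
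\[
 \chi_k=1\ \text{ on }E_{s+k},\qquad \chi_k=0\ \text{ on }\{z\in K:H(z)\ge s+k+1/2\}.
\]
Put $\chi_{-1}=0$. Then $\chi_{k-1}\le\chi_k$ on $K$. Choose a decreasing sequence of numbers $0<\delta_k\le\delta$ with
\begin{equation}\label{deltak}
 4S\,\|\db\chi_k\|_\infty(2\delta_k)^{1/2}\le2^{-k-1}\eta .
\end{equation}
By Lemma \ref{Ell} there is a branch $L_k$ on $E_{s+k+1}$ which agrees with $\ell$ on $U_{s+k+1}$ outside a set of area at most $\delta_k$. Define
\[
 \Psi_0=\sum_{k\ge0}(\chi_k-\chi_{k-1})\,\varphi(L_k)\quad\text{on }K\setminus Z,\qquad \Psi_0=\varphi(\infty)\quad\text{on }Z,
\]
where the $k$-th term is understood to be $0$ outside $E_{s+k+1}$.

Each term is continuous, and the sum is locally finite on $K\setminus Z$. At a point $z\in K\setminus Z$, the number $\Psi_0(z)$ is a convex combination of values $\varphi(w)$ with $\Re w=H(z)$. Since $\varphi$ is admissible, $\Psi_0$ is continuous at the points of $Z$ as well. It also follows that $\Psi_0$ satisfies (c) without the term $\eta$. Moreover $\Psi_0=\varphi(L_0)$ on $E_s$.

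Branches are holomorphic on open sets, and $\Psi_0$ is constant on the open set $Z\cap K^\circ$. Regrouping the sum we get, on $K^\circ$,
\[
 \db\Psi_0=\sum_{k\ge0}b_k,\qquad b_k=\bigl(\varphi(L_k)-\varphi(L_{k+1})\bigr)\,\db\chi_k\ \text{ on }U_{s+k+1},
\]
with $b_k=0$ elsewhere. This sum is locally finite on $K^\circ$. The function $b_k$ is bounded by $2S\|\db\chi_k\|_\infty$, and it vanishes outside a set of area at most $\delta_k+\delta_{k+1}\le2\delta_k$. By Lemma \ref{Elem}(a) and \eqref{deltak}, the series $v=\sum_k\Cau b_k$ converges uniformly and $|v|\le\eta$. Therefore $\Psi=\Psi_0-v$ belongs to $A(K)$. The statement holds with this $\Psi$ and with $L=L_0|_{E_s}$.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{S3}

We first dispose of the simple implications. We shall use Eilenberg's theorem (see \cite[Chapter IV]{Bur}): if $E\subset\C$ is compact and one point $b_j$ is chosen in each bounded component of $\C\setminus E$, then every continuous function without zeros on $E$ has the form $e^{u}\prod_j(z-b_j)^{n_j}$, with $u$ continuous. The integers $n_j$ are unique, and only finitely many of them are nonzero.

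\medskip

(a)$\Longrightarrow$(b). Let $E\subset K\setminus Z$ be compact and take $u$ with $\|e^u-f\|<\min_E|f|$. Then $|e^u/f-1|<1$ on $E$. So $e^u/f$, and hence $f$, has a continuous logarithm on $E$.

\medskip

Suppose now that $\C\setminus K$ is connected. The implication (a)$\Longrightarrow$(d) is Mergelyan's theorem applied to $e^u$, and (d)$\Longrightarrow$(c) is Hurwitz's theorem.

\medskip

(c)$\Longrightarrow$(b). For $t>0$ let $F_t=\{z\in K:|f(z)|\ge t\}$. For any compact set $K$, condition (c) implies that
\begin{equation}\label{holes}
 \text{no bounded component of $\C\setminus F_t$ is contained in $K$.}
\end{equation}
Indeed, such a component $V$ would lie in a component of $K^\circ$, and $|f|\ge t$ on $\partial V$. By (c), $f$ would have no zeros in $\overline V$. The minimum principle would then give $V\subset F_t$, which is absurd. Since $\C\setminus K$ is connected, it lies in the unbounded component of $\C\setminus F_t$. So \eqref{holes} says that $\C\setminus F_t$ is connected, and $f$ has a continuous logarithm on $F_t$ by Eilenberg's theorem. Every compact subset of $K\setminus Z$ lies in some $F_t$.

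\medskip

(b)$\Longrightarrow$(a). Here $K$ is arbitrary. We may assume that $f\not\equiv0$ and, multiplying by a positive constant, that $\|f\|=1/e$. Fix $s\ge4$. It is enough to find $u\in A(K)$ with
\begin{equation}\label{goal}
 |e^{-u}-f|\le\frac1s\ \text{ where }H\le s,\qquad |e^{-u}|\le e^{1-s/8}\ \text{ where }H\ge s,
\end{equation}
for then $\|e^{-u}-f\|\to0$ as $s\to\infty$.

We shall start from the function $\Psi$ of Theorem \ref{Glue}, for a map $\varphi$ which is close to the identity on a large compact set. Then $e^{-\Psi}$ is close to $f$, except on some pieces of $E_s$ of small area. Each of these pieces will be corrected separately.

Put $E=E_{4s}$ and $U=U_{4s}$. Choose $\chi,\tilde\chi\in C_c^\infty(\C)$ with values in $[0,1]$ such that, on $K$,
\begin{align*}
 \chi&=1\ \text{ where }H\le s, & \chi&=0\ \text{ where }H\ge2s,\\
 \tilde\chi&=1\ \text{ where }H\le2s, & \tilde\chi&=0\ \text{ where }H\ge3s.
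\end{align*}
Let $M\ge1$ be a bound for $|\db\chi|$ and $|\db\tilde\chi|$. Fix a branch $L_0$ on $E$, let $B=\max_E|L_0|$, and let $c$ be the constant of Lemma \ref{Elem}(b) for $R=L_0(E)$. Choose $\tau\in(0,1/2]$ and $\eta\in(0,1)$ such that
\begin{equation}\label{taueta}
 (c^2+\pi+B)\tan\tau\le\frac12,\qquad \bigl(3+4M|K|^{1/2}\bigr)\eta\le\frac1s .
\end{equation}
With $\ell$ as in Theorem \ref{Glue}, define
\[
 a_n=|\{z\in U:\ell(z)=L_0(z)+2\pi in\}|,\qquad n\in\Z,
\]
and consider the positive increasing function
\[
 \lambda(x)=\log\frac{c(x+2s)+\pi+B}{\eta},\qquad x\ge0.
\]
We have $\sum_na_n=|U|<\infty$, and $a^{1/2}\lambda(a^{-2})\to0$ as $a\to0$. So we can fix $N$ such that
\begin{equation}\label{N}
 \sum_{|n|>N}a_n<\frac14,\qquad a_n^{1/2}\lambda(a_n^{-2})\le\frac{\tau}{8M}\quad\text{if }|n|>N\text{ and }a_n>0 .
\end{equation}

\emph{Claim 1.} There exist $y\ge1$ and an admissible function $\varphi:\Pi\to\Pi$ such that
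\begin{itemize}
\item[(i)] $\Re\varphi(w)\ge s/4$ whenever $\Re w\ge s$,
\item[(ii)] $|\varphi(w)-w|\le\eta$ for $w\in R+2\pi in$ and $|n|\le N$,
\item[(iii)] $\Re\varphi(1+2\pi in)\le x_n+2s$ for $|n|>N$, where $x_n=\min(y^2,a_n^{-2})$.
\end{itemize}
Here $x_n=y^2$ if $a_n=0$.

For $y\ge1$ let
\[
 \varphi(w)=\frac{w}{1+iw/y}+\frac{2sw}{w+\sqrt y}=-iy+\frac{y^2}{w-iy}+\frac{2sw}{w+\sqrt y}.
\]
The second expression shows that $\varphi$ is admissible, and
\begin{equation}\label{rephi}
 \Re\varphi(w)=\frac{y^2\Re w}{|w-iy|^2}+2s\,\frac{|w|^2+\sqrt y\,\Re w}{|w|^2+2\sqrt y\,\Re w+y}.
\end{equation}
Both terms are positive on $\Pi$. If $|w|\le\sqrt y$, then $|w-iy|\le2y$ and the first term is at least $(\Re w)/4$. If $|w|\ge\sqrt y$, the second term is at least $s$. This gives (i).

As $y\to\infty$, $\varphi(w)\to w$ uniformly on compact subsets of $\Pi$. So there is $Y\ge1$ such that (ii) holds for every $y\ge Y$. By \eqref{N}, the intervals $\{y:|y-2\pi n|<2Ya_n\}$, $|n|>N$, have total length less than $Y$. Choose $y\in[Y,2Y]$ outside all of them. Then $|2\pi n-y|\ge ya_n$ for $|n|>N$, and \eqref{rephi} yields
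\[
 \Re\varphi(1+2\pi in)\le\frac{y^2}{1+(2\pi n-y)^2}+2s\le x_n+2s .
\]
This is (iii). $\square$

\medskip

Now choose $\delta>0$ such that
\begin{equation}\label{delta}
 \delta^{1/2}\lambda(y^2)\le\frac{\tau}{8M}.
\end{equation}
Apply Theorem \ref{Glue} to $\varphi$, $\eta$ and $\delta$, with $4s$ in place of $s$. We obtain a branch $L$ on $E$ and a function $\Psi\in A(K)$ with
\begin{equation}\label{Psi}
 |\Psi-\varphi(L)|\le\eta\ \text{ on }E,\qquad \Re\Psi\ge\frac s4-\eta\ \text{ where }H\ge s .
\end{equation}
Since $(L-L_0)/2\pi i$ is continuous and integer valued, the sets
\[
 P_n=\{z\in E:L(z)=L_0(z)+2\pi in\},\qquad n\in\Z,
\]
form a partition of $E$ into relatively open and closed sets, only finitely many of them nonempty. In particular $P_n\cap U$ is open in $\C$. By Theorem \ref{Glue}(a),
\begin{equation}\label{area}
 |P_n\cap U|\le a_n+\delta .
\end{equation}

Let $|n|>N$. Put $\rho_n=\Re\varphi(1+2\pi in)$, let $j_n$ be an integer nearest to $\Im\varphi(1+2\pi in)/2\pi$, and set
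\[
 W=\varphi(L)-2\pi ij_n\quad\text{on }P_n .
\]
Since $L(P_n)\subset R+2\pi in$, Lemma \ref{Elem}(b) gives
\begin{equation}\label{W}
 \Re W\ge\rho_n/c,\qquad |W|\le c\rho_n+\pi\qquad\text{on }P_n .
\end{equation}
Writing $\Lambda_n=\lambda(x_n)$, we deduce from Claim 1(iii) that
\begin{equation}\label{err}
 |W-L_0|\le c(x_n+2s)+\pi+B=\eta e^{\Lambda_n}\qquad\text{on }P_n .
\end{equation}

\emph{Claim 2.} For $|n|>N$ there is a continuous function $\theta$ on $P_n$, holomorphic in $P_n\cap U$, such that
\begin{itemize}
\item[(i)] $|\arg\theta|\le\tau$ and $|\arg(1-\theta)|\le\tau$,
\item[(ii)] $|(1-\theta)(W-L_0)|\le2\eta$ where $H\le s$,
\item[(iii)] $|\theta\,(W-L_0)|\le2\eta$ where $H\ge2s$.
\end{itemize}

Let $b=2\Lambda_n\db\chi$ on $P_n\cap U$ and $b=0$ elsewhere. By Lemma \ref{Elem}(a), \eqref{area}, \eqref{N} and \eqref{delta},
\[
 |\Cau b|\le4M\Lambda_n(a_n+\delta)^{1/2}\le4M\bigl(a_n^{1/2}\lambda(x_n)+\delta^{1/2}\lambda(y^2)\bigr)\le\tau .
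\]
The function $q=\Lambda_n(2\chi-1)-\Cau b$ is continuous on $P_n$, holomorphic in $P_n\cap U$, and $|\Im q|\le\tau$. Thus $e^{q}$ and $e^{-q}$ lie in the sector $|\arg w|\le\tau$. Define
\[
 \theta=\frac1{1+e^{-q}},\qquad\text{so that}\qquad1-\theta=\frac1{1+e^{q}}.
\]
Then (i) holds, and $|\theta|\le e^{\Re q}$, $|1-\theta|\le e^{-\Re q}$. We have $\Re q\ge\Lambda_n-\tau$ where $H\le s$, and $\Re q\le-\Lambda_n+\tau$ where $H\ge2s$. Since $e^\tau\le2$, properties (ii) and (iii) follow from \eqref{err}. $\square$

\medskip

Define $h$ on $K$ by
\[
 h=\Psi-\tilde\chi\,\theta\,(W-L_0)\ \text{ on }P_n\text{ for }|n|>N,\qquad h=\Psi\ \text{ elsewhere.}
\]
It is continuous, because the sets $P_n$ are open and closed in $E=E_{4s}$ and $\tilde\chi$ vanishes where $H\ge3s$.

\medskip

\emph{Claim 3.} Where $H\le s$, the function $h$ is within $3\eta$ of a branch. Where $H\ge s$, we have $\Re h\ge s/8-3\eta$.

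Suppose first that $H(z)\le s$, and let $z\in P_n$. If $|n|\le N$, then $|h-L|\le2\eta$ at $z$, by \eqref{Psi} and Claim 1(ii). If $|n|>N$, then
\[
 h-(L_0+2\pi ij_n)=\bigl(\Psi-\varphi(L)\bigr)+(1-\theta)(W-L_0)
\]
at $z$, and this has modulus at most $3\eta$.

Suppose now that $H(z)\ge s$. If $z$ belongs to no $P_n$ with $|n|>N$, or if $H(z)\ge2s$, then $|h-\Psi|\le2\eta$ at $z$ by Claim 2(iii), and \eqref{Psi} applies. There remains the case $z\in P_n$, $|n|>N$, $s\le H(z)\le2s$. At such a point
\begin{equation}\label{collar}
 h=\bigl(\Psi-\varphi(L)\bigr)+2\pi ij_n+(1-\theta)W+\theta L_0 .
\end{equation}
Both $W$ and $L_0$ have real part at least $s/4\ge1$ at $z$; for $W$ this is Claim 1(i). By \eqref{W} and the definition of $B$,
\[
 |W|\le(c^2+\pi)\Re W,\qquad|L_0|\le B\,\Re L_0 .
\]
Let $w$ be either of these two numbers and let $|\arg\vartheta|\le\tau$. Then \eqref{taueta} gives
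\[
 \Re(\vartheta w)\ge\Re\vartheta\,\bigl(\Re w-|w|\tan\tau\bigr)\ge\frac12\,\Re\vartheta\,\Re w\ge\frac s8\,\Re\vartheta .
\]
We apply this with $\vartheta=1-\theta$ and with $\vartheta=\theta$, whose real parts add up to $1$. By \eqref{collar} and \eqref{Psi}, $\Re h(z)\ge s/8-\eta$. $\square$

\medskip

It remains to make $h$ holomorphic. In $K^\circ$ we have $\db h=-\theta(W-L_0)\,\db\tilde\chi$ on the sets $P_n\cap U$ with $|n|>N$, and $\db h=0$ elsewhere. The function $\db\tilde\chi$ vanishes on the open set $U_{2s}$. Hence $|\db h|\le2\eta M$ in $K^\circ$, by Claim 2(iii). Let $v$ be the Cauchy transform of the function equal to $\db h$ in $K^\circ$ and to $0$ elsewhere. Then
\[
 u=h-v\in A(K),\qquad|v|\le4M|K|^{1/2}\eta .
\]
By Claim 3 and \eqref{taueta}, the function $u$ is within $1/s$ of a branch where $H\le s$. On that set
\[
 |e^{-u}-f|\le|f|\,(e^{1/s}-1)\le\frac1s .
\]
Where $H\ge s$ we have $\Re u\ge s/8-1/s$. This proves \eqref{goal}, and with it the theorem.\qed

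\bigskip

\begin{proof}[Proof of Corollary \ref{Zeta}]
If $f$ satisfies (c), Theorem \ref{Main} gives a polynomial $p$ with no zeros on $K$ and $\|p-f\|<\eps/2$. Voronin's theorem, applied to $p$ and $\eps/2$, gives \eqref{univ}.

The converse is the usual argument. If (c) fails, there is a closed disk $D\subset K^\circ$, of radius $r$, such that $f$ has a zero in $D$ and none on $\partial D$. Take $\eps=\min_{\partial D}|f|$. By Rouch\'e's theorem, $\zeta$ has a zero in $D+it$ for every $t$ counted in \eqref{univ}. A given zero accounts for a set of $t$ of measure at most $2r$. So \eqref{univ} would imply that, for some $\sigma>1/2$ and all large $T$, there are at least a constant times $T$ zeros with real part at least $\sigma$ and imaginary part at most $T$ in modulus. By the Bohr--Landau theorem the number of such zeros is $o(T)$ (see \cite[Chapter IX]{Tit}).
\end{proof}

\begin{corollary}\label{Finite}
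Suppose that $\C\setminus K$ has finitely many components. Then $f\in A(K)$ is a uniform limit of rational functions with neither zeros nor poles on $K$ if and only if $f$ satisfies condition {\rm(c)}.
\end{corollary}

\begin{proof}
Necessity is Hurwitz's theorem. For the converse, choose one point in each component of $\C\setminus K$. By \eqref{holes}, every component of $\C\setminus F_t$ contains at least one of these points. The resulting partition of this finite set becomes finer as $t$ decreases, so it is the same for all $t\le t_0$. We can therefore select points $b_1,\dots,b_m\notin K$ which, for every $t\le t_0$, lie one in each bounded component of $\C\setminus F_t$.

By Eilenberg's theorem, for $t\le t_0$ there is a unique function $r(z)=\prod_j(z-b_j)^{n_j}$ such that $f/r$ has a continuous logarithm on $F_t$. By uniqueness, $r$ does not depend on $t$. Hence $f/r$ satisfies (b), and $f$ is a uniform limit of functions $re^u$ with $u\in A(K)$. These have no zeros on $K$, and Mergelyan's theorem for finitely many holes approximates them by rational functions with poles off $K$.
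\end{proof}

\section{The case of two functions}\label{S4}

Here we prove Theorem \ref{Rank}. The \emph{continuous analytic capacity} $\alpha(X)$ of a bounded set $X$ is the supremum of $|g'(\infty)|$ over the continuous functions $g$ on the Riemann sphere, with $|g|\le1$, which are holomorphic outside a compact subset of $X$. We need three known results.

The first is Tolsa's semiadditivity theorem \cite{Tol}: there is an absolute constant $C$ such that
\begin{equation}\label{semi}
 \alpha(X\cup Y)\le C\bigl(\alpha(X)+\alpha(Y)\bigr)
\end{equation}
for bounded Borel sets $X$ and $Y$. The second is Arens's theorem \cite{Are}: functions in $A(K,G)$ with no common zero on $K$ form a unimodular tuple. The third is the following (see \cite{Vit} and \cite[Chapter VIII, \S8]{Gam}).

\begin{Vit}
Let $X$ be a bounded set and let $g$ be a continuous function on $\C$ of compact support. Suppose that there are $r\ge1$ and a function $a(\delta)$, tending to $0$ with $\delta$, such that
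\[
 \Bigl|\int g\,\db\psi\,dA\Bigr|\le\delta\,a(\delta)\,\|\db\psi\|_\infty\,\alpha\bigl(D(z,r\delta)\setminus X\bigr)
\]
for every disk $D(z,\delta)$ and every $\psi\in C_c^\infty(D(z,\delta))$. Then $g$ is a uniform limit of continuous functions, each holomorphic in a neighborhood of $X$.
\end{Vit}

\begin{lemma}\label{Level}
Let $f$ be continuous on $K$, and put $Z_w=\{z\in K:f(z)=w\}$. For all $w\in\C$ outside a countable set, $|Z_w|=0$ and every $g\in A(K,G)$ is a uniform limit on $K$ of continuous functions on $\C$, each holomorphic in a neighborhood of $G\cup Z_w$.
\end{lemma}

\begin{proof}
The sets $Z_w$ are disjoint, so only countably many of them have positive area. Let $D$ be an open disk. If $w\ne w'$, then $D\setminus G$ is the union of $D\setminus(G\cup Z_w)$ and $D\setminus(G\cup Z_{w'})$. By \eqref{semi}, the inequality
\[
 \alpha(D\setminus G)\le2C\,\alpha\bigl(D\setminus(G\cup Z_w)\bigr)
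\]
can fail for at most one value of $w$. Discard these values for all disks with rational center and radius. There is such a disk between any $D(z,\delta)$ and $D(z,2\delta)$. So every remaining $w$ satisfies
\begin{equation}\label{cap}
 \alpha\bigl(D(z,\delta)\setminus G\bigr)\le2C\,\alpha\bigl(D(z,2\delta)\setminus(G\cup Z_w)\bigr),\qquad z\in\C,\ \delta>0 .
\end{equation}

Extend $g$ to a continuous function of compact support, with modulus of continuity $\omega$. For $\psi\in C_c^\infty(D(z,\delta))$ consider Vitushkin's localization
\[
 g_\psi=\psi\,(g-g(z))-\Cau\bigl((g-g(z))\,\db\psi\bigr).
\]
It is continuous and $\db g_\psi=\psi\,\db g$, so it is holomorphic outside a compact subset of $D(z,\delta)\setminus G$. Since $\psi=\Cau(\db\psi)$, we have $|g_\psi|\le4\delta\,\omega(\delta)\|\db\psi\|_\infty$. Also $\pi g_\psi'(\infty)=-\int g\,\db\psi\,dA$. Therefore
\[
 \Bigl|\int g\,\db\psi\,dA\Bigr|\le4\pi\delta\,\omega(\delta)\,\|\db\psi\|_\infty\,\alpha\bigl(D(z,\delta)\setminus G\bigr).
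\]
By \eqref{cap}, Vitushkin's criterion applies with $X=G\cup Z_w$ and $r=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Rank}]
Let $f,g\in A(K,G)$ and $\eps>0$. Choose $w$ as in Lemma \ref{Level} with $|w|<\eps$. Then choose $\tilde g\in A(K,G)$ which extends holomorphically to a neighborhood of $Z_w$ and satisfies $\|\tilde g-g\|<\eps$. The set $Z_w$ has zero area and $\tilde g$ is locally Lipschitz near it, so $\tilde g(Z_w)$ has zero area. Pick $w'\notin\tilde g(Z_w)$ with $|w'|<\eps$. The functions $f-w$ and $\tilde g-w'$ have no common zero on $K$, and by Arens's theorem they form a unimodular pair. This proves the density.

If $z_0\in G$, Hurwitz's theorem shows that $z-z_0$ is not a limit of invertible elements. So the rank is not $1$.
\end{proof}

\section{Two open problems}\label{S5}

\subsection{Sets with infinitely many holes}

Theorem \ref{Main} describes the closure of the exponentials for every $K$. Corollary \ref{Finite} describes the closure of the whole group of invertible elements, but only when $K$ has finitely many holes. With infinitely many holes, $f$ may wind around more and more of them near $Z$, and no single rational factor removes all these windings.

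\medskip

{\bf Open problem:} For which compact sets $K$ is every $f\in A(K)$ satisfying condition (c) a limit of invertible elements?

\subsection{Omitting more than one value}

Polynomials which avoid a countable set of values were studied by Andersson \cite{And3}, under restrictions on $K$. Our proof treats one omitted value, because it uses the exponential as a covering map and Harnack's inequality on translates of a fixed compact set.

\medskip

{\bf Open problem:} Let $K$ have connected complement, and let $f\in A(K)$ omit the values $0$ and $1$ in $K^\circ$. Is $f$ a uniform limit of polynomials which omit both values on $K$?

\end{document}
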